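\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{question}[Def]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Stubbornness is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

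\begin{document}

\begin{abstract}
A nonnegative form is \emph{stubborn} if none of its odd powers is a sum of squares. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn characterized stubborn forms on smooth curves, and stubborn ternary sextics, in terms of their zeroes. We show that no effective characterization exists in general. Stubbornness is undecidable for quartic forms in a fixed number of variables, and also for forms of arbitrary degree in $15$ variables. In fact, every recursively enumerable set indexes the non-stubborn members of a polynomial family of nonnegative quartics.

It follows that the convex cone of non-stubborn forms is in general not semialgebraic, and that the least odd exponent producing a sum of squares has no computable bound in terms of the form. The main tool is a theorem that lifts both stubbornness and its failure from certain singular varieties to affine space. We also disprove the conjecture that stubbornness is constant on the relative interior of each face of the cone of nonnegative forms.
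\end{abstract}

\maketitle

\section{Introduction}

Since Hilbert it has been known that a nonnegative form need not be a sum of squares, and much of real algebraic geometry is concerned with other ways of certifying nonnegativity. One of the simplest is to write an odd power of the form as a sum of squares. Scheiderer \cite{Scheiderer} proved that this is possible for every strictly positive form. Stengle \cite{Stengle} had earlier found a nonnegative form for which it is impossible. Blekherman, Kozhasov and Reznick \cite{BKR} named such forms \emph{stubborn}, and showed that the nonnegative forms that are not stubborn make up a convex cone.

The central problem is to determine which forms are stubborn. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn solved it in two cases \cite[Thms.~1.1 and 1.2]{Stubborn}. Suppose that $F$ is nonnegative and not a sum of squares. On a projectively normal totally real curve, $F$ is stubborn exactly when its zeroes are all real. For a ternary sextic, the condition is that the real delta invariant be at least $9$. Both criteria can be checked by a finite computation, and one would like to have such a criterion in every degree and dimension. Our first result shows that there is none, even for quartics.

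\begin{theorem}[see Section \ref{sec:quartics}]\label{thm:A}
Let $E\subset\N$ be recursively enumerable. There are an integer $n$ and a polynomial $F\in\Z[t,x_0,\dots,x_n]$, homogeneous of degree $4$ in $x$, such that for every $t\in\N$ the form $F_t=F(t,\cdot)$ is nonnegative and
\[
F_t\text{ is stubborn}\iff t\notin E .
\]
In particular, for some fixed $n$, no algorithm decides whether a nonnegative quartic form in $\Z[x_0,\dots,x_n]$ is stubborn.
\end{theorem}

For each fixed $k$, Tarski's algorithm decides whether $F_t^k$ is a sum of squares. So only recursively enumerable sets can occur in Theorem \ref{thm:A}. The number of variables that our proof requires is large. If the degree is allowed to vary, a small number suffices.

\begin{theorem}[see Section \ref{sec:fifteen}]\label{thm:B}
No algorithm decides whether a nonnegative form in $15$ variables with integer coefficients is stubborn.
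\end{theorem}

Theorem \ref{thm:A} has the following consequences.

\begin{cor}\label{cor:C}
There is an $n_0$ such that the following hold for forms of any fixed degree $2d\ge4$ in any fixed number $n\ge n_0$ of variables.
\begin{enumerate}
\item The convex cone of nonnegative forms that are not stubborn is not semialgebraic.
\item For non-stubborn $F$ with integer coefficients, the least odd $k$ such that $F^k$ is a sum of squares is not bounded by any computable function of $F$.
\item If ZFC is consistent, then there is a stubborn form with integer coefficients whose stubbornness cannot be proved in ZFC.
\end{enumerate}
\end{cor}

It was known that the exponent cannot be bounded in terms of $n$ and $d$ alone \cite{BKR}. Part (2) says that knowing the coefficients does not help. By contrast, Artin's certificates have an elementary recursive degree bound that depends only on $n$ and $d$ \cite{LPR}. Undecidability has recently appeared in Hilbert's 17th problem for symmetric functions \cite{DS}, where all numbers of variables are treated at once. Our results concern a single finite-dimensional space of forms, in which nonnegativity and being a sum of squares are both decidable.

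The proofs have two parts. If $F$ is bounded on a variety $X$ and $F^k=\sum g_i^2$, then every $g_i$ is bounded on $X$. This leads to the ring of bounded polynomials on $X$, which was studied by Plaumann and Scheiderer \cite{PS}. We construct singular cylinders $X$ for which this ring detects whether a system of linear functional equations has a solution. The resulting obstruction applies to all odd powers at once. The systems encode Diophantine equations, by a device going back to \cite{Adler,DL} (see \cite{AP} for polynomial solutions), or Minsky's register machines \cite{Minsky}.

The second part is the passage from $X$ to affine space. Stubbornness is inherited by every nonnegative extension \cite[Prop.~5.1]{Stubborn}. We also need its \emph{failure} to be inherited, by an extension that is chosen without knowing the certificate or its degree. This is achieved in Theorem \ref{thm:lifting}, which rests on an approximation theorem for thin tubes around $X$ and on a Positivstellensatz of Schweighofer \cite{Schweighofer}.

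The obstruction we use can be seen in a small example, which also settles a conjecture from \cite{Stubborn}.

\begin{ex}\label{ex:face}
In $\R[s,y,\tau]$ let
\[
h=y^2+(s^2-1)(1+\tau^2),\qquad F=2-s+h^2 .
\]
If $|s|>1$ then $h\ge s^2-1\ge2(|s|-1)$. Hence $|s|\le1+|h|/2$ everywhere, and
\begin{equation}\label{eq:face}
\tfrac34(1+h^2)\le F\le4(1+h^2).
\end{equation}
Suppose that $F^k=\sum g_i^2$ with $k$ odd. For fixed $s\in(-1,1)$ the curve $h=0$ is a hyperbola. Each $g_i$ is bounded on it, and therefore constant. The constant is the mean of the two values $g_i(s,\pm\sqrt{1-s^2},0)$, which is a polynomial $c_i(s)$. So $(2-s)^k=\sum c_i(s)^2$ in $\R[s]$, which is false at $s=3$. Thus $F$ is stubborn.

By \eqref{eq:face}, the homogenizations of $F$ and of the sum of squares $1+h^2$ lie in the relative interior of the same face of the cone of nonnegative quaternary octics. This disproves \cite[Conj.~7.1]{Stubborn}.
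\end{ex}

\section{Stubborn polynomials at infinity}\label{sec:infinity}

We work with polynomials on $\R^N$. Nonnegativity and stubbornness are unchanged by homogenizing to any even degree that is at least the degree of the polynomial. We write $\jb x=(1+|x|^2)^{1/2}$, and we use two known representation theorems.

\begin{theorem}\label{thm:known}
Let $h,\varphi\in\R[x]$, let $V=\{h=0\}\subset\R^N$, and suppose that $\varphi>0$ on $V$. Then $\varphi$ is a sum of squares modulo $h$ in each of the following cases:
\begin{enumerate}
\item $V$ is compact \textup{(Schm\"udgen \cite{Schmuedgen})};
\item $\varphi$ has a finite positive limit as $|x|\to\infty$ in $V$ \textup{(a case of \cite[Thm.~9]{Schweighofer})}.
\end{enumerate}
\end{theorem}

For a polynomial $F>0$, let $\cM$ be the set of all products $F\sigma$, where $\sigma$ is a sum of squares in $\R[x,1/F]$. It is closed under addition and under multiplication by such $\sigma$. Clearing denominators shows that $F$ is not stubborn if and only if $1\in\cM$. It turns out that an asymptotic version of this condition is enough.

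\begin{prop}\label{prop:asymptotic}
Let $F\ge1/2$ on $\R^N$. If some $\mu\in\cM$ tends to $1$ as $|x|\to\infty$, then $F$ is not stubborn.
\end{prop}

\begin{proof}
The function $b=1-\mu$ is semialgebraic and tends to $0$, so $b=O(\jb x^{-\varepsilon})$ for some $\varepsilon>0$. Hence for large $k$ the element
\[
\nu=\tfrac14F\,b^{2k}(b-1/F)^2\in\cM
\]
tends to $0$. The univariate polynomial $1+T+\dots+T^{2k}$ is positive, and so is a sum of squares. Therefore
\[
1+\nu=\mu\,(1+b+\dots+b^{2k})+\tfrac14F\,b^{2k}(b+1/F)^2\in\cM .
\]
Approximating $1/(v+\frac12)$ uniformly on $[0,\max\nu]$, we find a polynomial $r$ with $v\,r(v)<1<(1+v)\,r(v)$ on this interval. The functions $\alpha=1-\nu\,r(\nu)$ and $\beta=(1+\nu)\,r(\nu)-1$ are positive and have finite positive limits at infinity. By Theorem \ref{thm:known}(2), applied to the hypersurface $wF(x)=1$, they are sums of squares in $\R[x,1/F]$. Thus $1=(1+\nu)\alpha+\nu\beta\in\cM$.
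\end{proof}

For polynomials of the form $f+\lambda Q$, we only need to look where $Q$ is small.

\begin{lem}\label{lem:penalty}
Let $f,Q\in\R[x]$, with $Q$ a sum of squares. Let $\varepsilon>0$ and
\[
\Omega=\{x\in\R^N: Q(x)\le(1+|f(x)|)\jb x^{\varepsilon}\}.
\]
Suppose that $f\ge1$ on the real zeroes of $Q$, and that $f>1/2$ on $\Omega$ outside a bounded set.
\begin{enumerate}
\item For all large $\lambda$ we have $f+\lambda Q\ge1/2$.
\item Let $\lambda\ge2$ be such that $F=f+\lambda Q\ge1/2$. Suppose that there are an odd $k$ and a sum of squares $\sigma\in\R[x]$ with $\sigma-f^k\to0$ as $|x|\to\infty$ in $\Omega$. Then $F$ is not stubborn.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $\Omega$ we have $f+\lambda Q\ge Q\ge1$ for $\lambda\ge2$. The set $\{x\in\Omega:f(x)\le1/2\}$ is compact and $Q$ is positive on it. This proves (1).

For (2), put $\varphi=f/F$. Then $1-\varphi=\lambda Q/F\in\cM$, and so $1-\varphi^j\in\cM$ for every odd $j$. Hence, for every $l\ge0$,
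\[
\mu=(1-\varphi^{2l+k})+\varphi^{2l}\frac{\sigma}{F^k}\in\cM,
\qquad \mu-1=\varphi^{2l}\,\frac{\sigma-f^k}{F^k}.
\]
Far out in $\Omega$ we have $0<\varphi\le1$, so $\mu\to1$ there. Outside $\Omega$ we have $|\varphi|\le\jb x^{-\varepsilon}$, so $\mu\to1$ there too if $l$ is large. Proposition \ref{prop:asymptotic} applies.
\end{proof}

\section{Lifting from pinched cylinders}\label{sec:lifting}

Let $Y\subset\R^m$ be a real algebraic set, and let $\R[Y]$ be its ring of polynomial functions. We consider varieties that agree with the cylinder $Y\times\R$ outside finitely many slices.

\begin{Def}
A subalgebra $S\subset\R[Y][\tau]$ is \emph{pinched} if
\begin{enumerate}
\item[(P1)] $S$ contains $\omega\,\R[Y][\tau]$ for a monic $\omega\in\Q[\tau]$ of some degree $d\ge1$;
\item[(P2)] $\R[Y][\tau]$ is integral over $S$;
\item[(P3)] every $\R$-algebra homomorphism $S\to\R$ is evaluation at a point of $Y\times\R$.
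\end{enumerate}
\end{Def}

A pinched algebra is finitely generated, by (P2) and the Artin--Tate lemma. Our examples will be verified by the following criterion.

\begin{lem}\label{lem:pinched}
Let $S\subset\R[Y][\tau]$ be a subalgebra containing an ideal $J$ of $\R[Y][\tau]$ with $\omega\in J$. Suppose that $\sqrt J$ is the vanishing ideal of a real algebraic set $Z\subset Y\times\R$. Suppose also that the image of $S$ in $\R[Z]$ is the pullback of $\R[Z']$ under a finite surjective map $Z\to Z'$ of real algebraic sets. Then $S$ is pinched.
\end{lem}

\begin{proof}
Every $G\in\R[Y][\tau]$ satisfies a monic equation over $S$ modulo $\sqrt J$. A power of this equation has its value in $J\subset S$, which gives (P2). Let $\chi\colon S\to\R$ be a homomorphism. If $\chi(j)\ne0$ for some $j\in J$, then $G\mapsto\chi(jG)/\chi(j)$ extends $\chi$ to a homomorphism $\R[Y][\tau]\to\R$. Otherwise $\chi$ vanishes on $S\cap\sqrt J$. It is then evaluation at a point of $Z'$, and this point lifts to $Z$.
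\end{proof}

\subsection{Approximation on thin tubes}

The essential point of the next theorem is that the width of the tube does not depend on the function being approximated.

\begin{theorem}\label{thm:tube}
Let $S\subset\R[Y][\tau]$ satisfy \textup{(P1)} and \textup{(P2)}, and let $\iota=(\iota_1,\dots,\iota_N)$ generate $S$. There is a positive integer $a$ with the following property. For every $G\in S$ with $\deg_\tau G<d$ there is $g\in\R[x_1,\dots,x_N]$ such that
\[
g(\iota(y,\tau)+\eta)-G(y,\tau)\longrightarrow0\qquad\text{as }|\tau|\to\infty,
\]
uniformly for $y$ in a bounded subset of $Y$ and $\eta\in\R^N$ with $|\eta|\le|\tau|^{-a}$.
\end{theorem}

\begin{proof}
\emph{Reduction to $Y=\R^m$.} Let $S'$ be the preimage of $S$ in $\R[y,\tau]$. Lift the $\iota_j$ to $\R[y,\tau]$, and also lift integral equations over $S$ for $\tau,y_1,\dots,y_m$. The values of the lifted equations lie in the ideal $I(Y)[\tau]\subset S'$. Together with the lifts of the $\iota_j$, they generate a subalgebra over which $\R[y,\tau]$ is finite. Adjoining finitely many module generators of $I(Y)[\tau]$ gives generators $\xi_1,\dots,\xi_r$ of $S'$. So $S'$ satisfies (P1) and (P2), and it is generated by
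\[
\iota'=(\omega,\ \omega\tau,\ \omega y_1,\dots,\omega y_m,\ \xi_1,\dots,\xi_r).
\]
On $Y\times\R$ we have $\iota'=\Theta\circ\iota$ for a polynomial map $\Theta$. For bounded $y\in Y$ and $|\eta|\le1\le|\tau|$,
\[
|\Theta(\iota+\eta)-\iota'|=O\bigl(|\tau|^{\deg\Theta\cdot\deg\iota}\,|\eta|\bigr).
\]
It therefore suffices to treat the case $Y=\R^m$ and $\iota=\iota'$.

\emph{Coordinates on the tube.} Write $y_0=\tau$, and denote the ambient coordinates by $p,q_0,\dots,q_m,x_1,\dots,x_r$. The substitution $q_l=py_l$ embeds $A=\R[p,q,x]$ in
\[
\wt A=\R[p,x,\tau,y]=\R[\tau,y,n],\qquad n_0=p-\omega(\tau),\quad n_i=x_i-\xi_i(y,\tau).
\]
Let $\fn=(n_0,\dots,n_r)\subset\wt A$. Reduction modulo $\fn$ sends $g\in A$ to $g\circ\iota$. Hence $G\in A+\fn$. By (P2) there are monic polynomials $E_0,\dots,E_m\in A[T]$ of a common degree $e$ with $E_l(y_l)\in\fn$. Put $c=(m+1)e$ and $C_1=\max(d,\deg\xi_1,\dots,\deg\xi_r)$. Below, $\deg$ denotes total degree in the variables $\tau,y,n$.

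\smallskip
\textbf{Claim 1.} There is an integer $C\ge1$ such that for all $b\in\wt A$ and $k\ge1$ there is $g\in A$ with $p^{ck}b-g\in\fn^k$ and $\deg g\le C\deg(p^{ck}b)$.

\emph{Proof of Claim 1.} Write $b=\wh b(y_0,\dots,y_m)$ with $\wh b\in\R[p,x][T_0,\dots,T_m]$. Divide $\wh b$ successively by $E_0(T_0)^k,\dots,E_m(T_m)^k$ in $A[T_0,\dots,T_m]$. The remainder $\rho$ has degree less than $ek$ in each $T_l$. So $g=p^{ck}\rho(y_0,\dots,y_m)$ lies in $A$, and $p^{ck}b-g\in\fn^k$.

Give the variables of $A$ weight $1$. Give each $T_l$ a weight $w\ge1$ that is at least the weight of every coefficient of every $E_l$. Then the divisions do not raise the weight, and $\wh b$ has weight at most $wC_1\deg b$. Each variable of $A$ has $\deg$ at most $C_1+1$. Hence $\deg\rho(y_0,\dots,y_m)\le C\deg b$ with $C=wC_1(C_1+1)$, and the claim follows.

\smallskip
Put $M=2C$ and $a_0=cdM$. Call a monomial $\tau^jy_1^{\beta_1}\cdots y_m^{\beta_m}n^\alpha$ \emph{small} if $j<a_0|\alpha|$, and let $\mathcal T$ be the linear span of the small monomials.

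\smallskip
\textbf{Claim 2.} $\fn\subset A+\mathcal T$.

\emph{Proof of Claim 2.} Let $b\in\fn^k$ with $k\ge1$. The polynomial $p^{cMk}=(\omega(\tau)+n_0)^{cMk}$ is monic in $\tau$ of degree $a_0k$, and this is also its total degree. Dividing by it gives
\[
b=b'+p^{cMk}b'',\qquad\deg_\tau b'<a_0k,\qquad\deg(p^{cMk}b'')\le\deg b .
\]
The division is $\R[n]$-linear, so $b'\in\fn^k$, and therefore $b'\in\mathcal T$. Apply Claim 1 to $b''$ and $Mk$. It shows that $b$ is congruent modulo the vector space $A+\mathcal T$ to an element of $\fn^{Mk}$ of degree at most $C\deg b$.

Now start with $b\in\fn$ and repeat this step $j$ times. We reach an element of $\fn^{M^j}$ of degree at most $C^j\deg b$. A nonzero element of $\fn^{M^j}$ has degree at least $M^j=2^jC^j$. So our element is zero once $2^j>\deg b$, and the claim is proved.

\smallskip
\emph{Conclusion.} By Claim 2 there is $g\in A$ with $g-G\in\mathcal T$. Let $a=a_0+C_1$, and consider a point $\iota(y,\tau)+\eta$ with $y$ bounded, $|\tau|$ large and $|\eta|\le|\tau|^{-a}$. At this point $p\ne0$. Its coordinates $\tau'=q_0/p$, $y_l'=q_l/p$ and $n'$ satisfy
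\[
\tau'-\tau=O(|\tau|^{-a}),\qquad y'-y=O(|\tau|^{-a}),\qquad n'=O(|\tau|^{C_1-a})=O(|\tau|^{-a_0}).
\]
Thus every small monomial is $O(|\tau|^{-1})$ there. Finally, $G(y',\tau')-G(y,\tau)=O(|\tau|^{d-a})$ also tends to $0$.
\end{proof}

\subsection{The lifting theorem}

We allow a parameter $t$. Let $Y$ be compact, with vanishing ideal generated by rational polynomials. Let $S$ be a pinched subalgebra of $\R[Y\times\R][\tau]=\R[Y][t,\tau]$, generated by $t$ and by elements $\iota_1,\dots,\iota_N$ with rational coefficients. For a real value of $t$, let $S_t\subset\R[Y][\tau]$ be the specialization of $S$, and put
\[
K_t=S_t\cap\R[Y],\qquad X_t=\iota_t(Y\times\R)\subset\R^N .
\]
A polynomial in $\tau$ is bounded only if it is constant. So $K_t$ is the ring of bounded polynomial functions on $X_t$.

\begin{theorem}\label{thm:lifting}
Let $f\in S\cap\R[Y]$ have rational coefficients and satisfy $f\ge1$ on $Y$. There are $F\in\Q[t,x_1,\dots,x_N]$, and $\wh F\in\Q[t,z]$ of degree $4$ in a finite set of variables $z$, with the following property. For every $t\in\N$ we have $F_t\ge1/2$ and $\wh F_t\ge1/2$, and the following are equivalent:
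\begin{enumerate}
\item some odd power of $f$ is a sum of squares in $K_t$;
\item $F_t$ is not stubborn;
\item $\wh F_t$ is not stubborn.
\end{enumerate}
If $\iota$ does not involve $t$, then $F$ can be chosen independent of $t$, and can be computed from $\omega$, $\iota$, $f$ and generators of the ideal of $Y$.
\end{theorem}

\begin{proof}
In this proof, implied constants may depend on $t$, but exponents do not.

\emph{The tube.} Choose $\wt f\in\Q[t,x]$ with $\wt f(t,\iota)=f$. Let $Q_0$ be the sum of the squares of rational generators of the kernel of $\R[t,x]\to S$. By (P3), the real zero set of $Q_0(t,\cdot)$ is $X_t$. Let $a$ be given by Theorem \ref{thm:tube} for $Y\times\R$ and the generators $(t,\iota)$. Increase it so that $\wt f(t,\iota+\eta)-f\to0$ as $|\tau|\to\infty$ with $|\eta|\le|\tau|^{-a}$.

Since $\omega$ is a polynomial in $t$ and $\iota$, we have $|\tau|=O(\jb{\iota}^{c})$ for some $c$, locally uniformly in $t$. Hence the semialgebraic function $\operatorname{dist}(x,X_t)$ is continuous in $(t,x)$. The \L ojasiewicz inequality \cite[Thm.~2.6.6 and Prop.~2.6.2]{BCR} gives integers $L,L'\ge1$ with
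\[
\operatorname{dist}(x,X_t)^{L}=O\bigl(\jb x^{L'}Q_0(t,x)\bigr).
\]
Fix an integer $b>L'+Lac$ and let $T_t=\{x:Q_0(t,x)\le\jb x^{-b}\}$. Then every $x\in T_t$ outside a bounded set can be written as
\begin{equation}\label{eq:tube}
x=\iota_t(y,\tau)+\eta,\qquad y\in Y,\quad|\tau|\ge1,\quad|\eta|\le|\tau|^{-a}.
\end{equation}
Since $Y$ is compact, $|\tau|\to\infty$ as $|x|\to\infty$. In particular, $\wt f$ is bounded on $T_t$, and it exceeds $2/3$ there outside a bounded set.

Suppose that (1) holds, say $f^k=\sum G_i^2$ with $G_i\in K_t$. Each $G_i$ is the specialization of an element of $S$. After division by $\omega$, that element has degree less than $d$ in $\tau$. Theorem \ref{thm:tube} gives $g_i\in\R[x]$ with $g_i(x)-G_i(y)\to0$, in the notation of \eqref{eq:tube}. So $\sigma=\sum g_i^2$ satisfies
\begin{equation}\label{eq:sigma}
\sigma-\wt f^{\,k}\longrightarrow0\qquad\text{as }|x|\to\infty\text{ in }T_t .
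\end{equation}

\emph{The polynomial $F$.} Put $Q=\jb x^{2e}Q_0$ with $2e\ge b+\deg\wt f+2$. It is a sum of squares $\sum H_j^2$ in $\Q[t,x]$. By the choice of $e$,
\begin{equation}\label{eq:inside}
\text{any set on which }Q=O\bigl((1+|\wt f|)\jb x\bigr)\text{ lies in }T_t,\text{ up to a bounded set.}
\end{equation}
So Lemma \ref{lem:penalty} applies to $\wt f$ and $Q$ with $\varepsilon=1$. The least $\lambda\ge2$ with $\wt f+\lambda Q\ge1/2$ is a semialgebraic function of $t\in\R$. On $\N$ it is therefore bounded by a polynomial $\lambda(t)\in\Z[t]$. Put $F=\wt f+\lambda(t)Q$. Then (1) implies (2), by \eqref{eq:sigma} and Lemma \ref{lem:penalty}.

Conversely, if $F_t^k=\sum g_i^2$, then $f^k=\sum(g_i\circ\iota_t)^2$. Each $g_i\circ\iota_t$ is then bounded on $Y\times\R$, and so lies in $K_t$. Thus (2) implies (1).

\emph{The quartic $\wh F$.} Let $D_0\ge1$ bound the degrees of $\wt f$ and the $H_j$, and let $D>4D_0$. Take variables $z_\alpha$ for $\alpha\in\N^N$ with $1\le|\alpha|\le D$. Put $z_0=1$, and identify $x$ with the variables $z_\alpha$ for which $|\alpha|=1$. Replacing each monomial $x^\alpha$ by $z_\alpha$ turns $\wt f$ and $H_j$ into polynomials $\wh f$ and $\wh H_j$ of degree at most one in $z$. Put
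\[
R=\sum_{\alpha+\beta=\gamma+\delta}(z_\alpha z_\beta-z_\gamma z_\delta)^2,\qquad
\wh Q=R+\sum_j\wh H_j^2,\qquad
\wh\Omega=\bigl\{\wh Q\le(1+|\wh f|)\jb z^{1/D}\bigr\},
\]
where the first sum includes the index $0$. The real zeroes of $\wh Q$ are the points $z=(x^\alpha)_\alpha$ with $x\in X_t$, and $\wh f\ge1$ there.

With $z_0$ as a variable, the binomials in $R$ generate the ideal of a Veronese variety, which is smooth. By compactness and homogeneity, the distance from $(1,z)$ to the real cone over this variety is $O(\sqrt R/\jb z)$. On $\wh\Omega$ we have $R=O(\jb z^{3/2})$, so the distance is $O(\jb z^{-1/4})$. The nearest point of the cone thus has $0$-th coordinate $1+O(\jb z^{-1/4})$. Hence for large $z\in\wh\Omega$ there is $v\in\R^N$ with
\[
z_\alpha=\bigl(1+O(\jb z^{-1/4})\bigr)v^\alpha+O(\jb z^{-1/4})\qquad\text{for all }\alpha .
\]
It follows that $\jb z\asymp\jb v^D$ and $z_\alpha-v^\alpha=O(\jb v^{|\alpha|-D/4})$. Using this also for $|\alpha|=1$, we find that, as $|z|\to\infty$ in $\wh\Omega$,
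\[
\jb z\asymp\jb x^D\qquad\text{and}\qquad z_\alpha-x^\alpha\to0\quad\text{for }|\alpha|\le D_0 .
\]
So $\wh f(z)-\wt f(x)\to0$ and $Q(x)\le2\wh Q(z)+o(1)=O\bigl((1+|\wt f(x)|)\jb x\bigr)$. By \eqref{eq:inside}, $x$ tends to infinity in $T_t$. Hence Lemma \ref{lem:penalty} applies to $\wh f$ and $\wh Q$ with $\varepsilon=1/D$. Put $\wh F=\wh f+\wh\lambda(t)\wh Q$, with $\wh\lambda$ chosen in the same way as $\lambda$. If (1) holds, then \eqref{eq:sigma} gives $\sigma(x)-\wh f^{\,k}\to0$ on $\wh\Omega$, and (3) follows. Conversely, (3) implies (1) as before, after substituting $z_\alpha=x^\alpha$.

\emph{Computability.} Suppose that $t$ does not occur. The integer $a$ is obtained from integral equations and from polynomial expressions in $\iota$. These exist over $\Q$, and they are found by enumeration and ideal membership tests. We find $Q_0$ by elimination. For given integers $b$ and $\lambda$, the assertion containing \eqref{eq:tube} and the inequality $F\ge1/2$ are first-order statements about $\R$. So suitable $b$ and $\lambda\ge2$ are found with Tarski's algorithm.
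\end{proof}

\section{Quartics and Diophantine sets}\label{sec:quartics}

\subsection{Detecting solutions of linear equations}\label{sec:detect}

We now make the obstruction in Example \ref{ex:face} depend on a system of linear equations. Let $W$ be a nonempty compact real algebraic set and let
\[
Y=\Sp^2\times W\times\Sp^r .
\]
The two spheres have coordinates $s=(s_0,s_1,s_2)$ and $u=(u_*,u_1,\dots,u_r)$. Let $\delta=s_1\partial_{s_2}-s_2\partial_{s_1}$ be the vector field on $\Sp^2$ that generates the rotations about the $s_0$-axis. The functions $u_1,\dots,u_r$ are local coordinates at $o=(1,0,\dots,0)\in\Sp^r$. For $G\in\R[Y]$ we define polynomial functions on $\Sp^2\times W$ by
\[
G^\circ=G|_{u=o},\qquad\nabla_jG=\frac{\partial G}{\partial u_j}\Big|_{u=o},\qquad\nabla G=(\nabla_1G,\dots,\nabla_rG).
\]
Let $\fb$ be the ideal of all $G$ with $G^\circ=0$ and $\nabla G=0$.

Let $\cL\subset\R[W]^r\oplus\R$ be a linear subspace. We define $K(\cL)$ to be the set of $G\in\R[Y]$ such that $G^\circ$ depends only on $s$ and
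\[
\bigl(\nabla G(s,\cdot),\ \delta G^\circ(s)\bigr)\in\cL\qquad\text{for all }s\in\Sp^2 .
\]
By the Leibniz rule, $K(\cL)$ is an algebra. It contains $\fb$ and $s_0$.

\begin{prop}\label{prop:detect}
Let $f=2-s_0$. If $\cL$ contains an element of the form $(w,1)$, then $f$ is a sum of squares in $K(\cL)$. Otherwise no odd power of $f$ is a sum of squares in $K(\cL)$.
\end{prop}

\begin{proof}
If there is no such element, then $\delta G^\circ=0$ for all $G\in K(\cL)$. So $G^\circ$ is invariant under rotation, and is a polynomial in $s_0$. A representation of an odd power $f^k$ would make $(2-s_0)^k$ a sum of squares in $\R[s_0]$, which is impossible.

Now let $(w,1)\in\cL$ and put
\[
v=\Bigl(\frac{1+u_*}{2}\Bigr)^{l}\,\sum_{j=1}^r w_ju_j .
\]
The sum vanishes where $u_*=1$, so $|v|\le1$ on $Y$ if $l$ is large. Since $v^\circ=0$ and $\nabla v=w$, the functions $G_1=s_1-vs_2$ and $G_2=s_2+vs_1$ lie in $K(\cL)$. Let $\beta=\frac12(s_1^2+s_2^2)v^2$. Then $\beta\in\fb$ and $0\le\beta\le\frac12$, and
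\begin{align*}
f&=\tfrac12\bigl((1-s_0)^2+G_1^2+G_2^2\bigr)+(1-\beta),\\
1-\beta&=\bigl(1-\tfrac12\beta-\beta^2\bigr)^2+\beta^2\bigl(\tfrac74-\beta-\beta^2\bigr).
\end{align*}
The last factor is positive on $Y$, so it is a sum of squares in $\R[Y]$ by Theorem \ref{thm:known}(1). As $\beta\,\R[Y]\subset\fb\subset K(\cL)$, this writes $f$ as a sum of squares in $K(\cL)$.
\end{proof}

\subsection{Encoding a Diophantine equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich}, there is $P\in\Z[t,m_1,\dots,m_k]$ such that a natural number $t$ lies in $E$ exactly when $P(t,\cdot)$ has a zero in $\Z^k$. Write
\[
\Pi(t,\xi)=P(t,i\xi)\,P(t,-i\xi)=\sum_{|\alpha|\le e}\Pi_\alpha(t)\,\xi^\alpha\in\Z[t,\xi].
\]
We may assume that $\Pi_{\alpha^*}=1$ for some $\alpha^*$. Indeed, replace $P$ by $P^2+m_0^2$ with a new variable $m_0$, and consider the coefficient of $\xi_0^4$.

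Let $W=(\Sp^1)^k$, with angles $\theta_1,\dots,\theta_k$ and derivations $\partial_j=\partial/\partial\theta_j$. Then $\R[W]$ is the ring of trigonometric polynomials. Index the coordinates $u_1,\dots,u_r$ by the multi-indices $\alpha$ with $|\alpha|\le e$, and let $\mathbf e_j$ denote the unit vectors. Let $\cL_t$ consist of the pairs $(w,\gamma)$ with
\[
\partial_jw_\alpha=w_{\alpha+\mathbf e_j}\quad(|\alpha|<e,\ 1\le j\le k),\qquad\sum_\alpha\Pi_\alpha(t)w_\alpha=0,\qquad w_0(0)=\gamma .
\]
These equations say that $w_\alpha=\partial^\alpha w_0$, that $\Pi(t,\partial)w_0=0$, and that $w_0(0)=\gamma$. The operator $\Pi(t,\partial)$ multiplies $\exp(i\,m\cdot\theta)$ by $P(t,-m)P(t,m)$. So it is injective on $\R[W]$ if $P(t,\cdot)$ has no integer zero, and it annihilates $\cos(m\cdot\theta)$ if $P(t,m)=0$. Hence, for $t\in\N$,
\begin{equation}\label{eq:dioph}
\cL_t\text{ contains an element }(w,1)\iff t\in E .
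\end{equation}

Let $S\subset\R[Y][t,\tau]$ consist of the $G$ that satisfy
\begin{align*}
&(\partial_\tau-\partial_j)G^\circ=0,\quad(\partial_\tau-\partial_j)\nabla_\alpha G+\nabla_{\alpha+\mathbf e_j}G=0\ \ (|\alpha|<e)&&\text{at }\tau=j,\text{ for }j=1,\dots,k,\\
&\textstyle\sum_\alpha\Pi_\alpha(t)\nabla_\alpha G=0&&\text{at }\tau=0,\\
&\nabla_0G=\delta G^\circ&&\text{at }\tau=-1,\ \theta=0 .
\end{align*}
Since $(GH)^\circ=G^\circ H^\circ$ and $\nabla(GH)=G^\circ\nabla H+H^\circ\nabla G$, the set $S$ is an algebra. It contains $t$, $s_0$ and the ideal $J$ generated by $\fb$ and $\omega=\prod_{j=-1}^k(\tau-j)^2$. The radical of $J$ is the vanishing ideal of the set $Z$ on which $u=o$ and $\tau\in\{-1,0,\dots,k\}$.

The map $S\to\R[Z]$ is onto. Indeed, by Hermite interpolation we may prescribe $G^\circ$, $\nabla G$ and their first $\tau$-derivatives at $\tau=-1,\dots,k$. Given any values of $G^\circ$, we take $\partial_\tau G^\circ=\partial_jG^\circ$ at $\tau=j\ge1$, take $\nabla_0G=\delta G^\circ$ at $\tau=-1$, and set the remaining data to zero. So $S$ is pinched, by Lemma \ref{lem:pinched} with $Z'=Z$. It has generators with rational coefficients, because its defining conditions are linear and rational.

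We claim that $K_{t_0}=K(\cL_{t_0})$ for every $t_0\in\R$. For a function independent of $\tau$, the conditions defining $S$ specialize at $t=t_0$ to those defining $K(\cL_{t_0})$. This gives one inclusion. Conversely, let $G\in K(\cL_{t_0})$ and $\chi=\prod_{j\ne0}(1-\tau/j)^2$, where $-1\le j\le k$. Since $\Pi_{\alpha^*}=1$, the function
\[
G-\chi(\tau)\,u_{\alpha^*}\sum_\alpha\Pi_\alpha(t)\nabla_\alpha G
\]
lies in $S$. It specializes to $G$ at $t=t_0$, which proves the claim.

Apply Theorem \ref{thm:lifting} with $f=2-s_0$. By Proposition \ref{prop:detect} and \eqref{eq:dioph}, the quartic $\wh F_t$ is stubborn exactly when $t\notin E$. It remains to homogenize and clear denominators. For the last assertion of the theorem, take $E$ to be non-recursive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $F_t$ be the family given by Theorem \ref{thm:A} for a non-recursive set $E$. Multiplying by $x_0^{2d-4}$ and adding unused variables do not affect stubbornness. So we may regard $F_t$ as a family of forms of degree $2d$ in $n$ variables.

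If the cone in (1) were semialgebraic, then $E$ would be the intersection of $\N$ with a semialgebraic subset of $\R$. It would then be finite or cofinite. A computable bound in (2), together with Tarski's algorithm, would decide $E$. For (3), note that if an odd power of $F_t$ is a sum of squares, then ZFC proves this. So if ZFC is consistent, it proves stubbornness only for stubborn $F_t$. If it did so for all of them, we could decide $E$ by searching simultaneously for an exponent and for a proof.
\end{proof}

\section{Forms in fifteen variables}\label{sec:fifteen}

To keep the number of variables small, we replace the torus $W$ by a union of circles, and the Diophantine equation by a machine.

\subsection{Encoding a register machine}

A \emph{machine} has one register, which holds a positive integer $m$, and a finite list of instructions. Each instruction $\ell$ has one of the following forms, with $k\in\{2,3\}$:
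\begin{itemize}
\item multiply $m$ by $k$ and go to $\ell'$;
\item if $k$ divides $m$, divide $m$ by $k$ and go to $\ell'$; otherwise go to $\ell''$.
\end{itemize}
The targets $\ell',\ell''$ are instructions or the symbol \textsf{stop}. The machine starts at instruction $1$ with $m=1$. This is a two-counter machine, whose counters are the exponents of $2$ and $3$ in $m$. It is undecidable whether a given machine stops \cite[Ch.~14]{Minsky}.

To each instruction $\ell$ we attach an unknown trigonometric polynomial $w_\ell(\theta)$. An instruction of the first form \emph{sends} $w_\ell(k\theta)$ to $\ell'$. For an instruction of the second form, we take two more unknowns and impose
\[
w_\ell(\theta)=w_\ell'(k\theta)+w_\ell''(\theta),\qquad\sum_{j=1}^kw_\ell''(\theta+2\pi j/k)=0 .
\]
The second equation says that $w''_\ell$ has no frequencies divisible by $k$. This instruction sends $w_\ell'$ to $\ell'$ and $w_\ell''$ to $\ell''$. Finally, we impose the \emph{balance equations}: each $w_\ell$ is the sum of the functions sent to $\ell$, plus $\gamma\cos\theta$ if $\ell=1$. Here $\gamma\in\R$.

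\begin{lem}\label{lem:machine}
This system has a solution with $\gamma=1$ if and only if the machine stops.
\end{lem}

\begin{proof}
If the machine stops, let $w_\ell$ be the sum of $\cos m\theta$ over the configurations $(\ell,m)$ of its run. This gives a solution with $\gamma=1$.

For the converse, let $\Lambda_\ell(w)$ be the sum of the coefficients of $\cos m\theta$ in $w$, taken over those $m\ge1$ for which the run from $(\ell,m)$ is infinite. Put $\Lambda_{\mathsf{stop}}=0$. The run from a configuration is infinite exactly when the run from its successor is. So, in any solution, $\Lambda_\ell(w_\ell)$ is the sum of the numbers $\Lambda_{\ell^*}(w)$, where $w$ runs over the functions sent by $\ell$ and $\ell^*$ is the target of $w$. Apply $\Lambda_\ell$ to the $\ell$-th balance equation and sum over $\ell$. This gives $\gamma\,\Lambda_1(\cos\theta)=0$. If the machine does not stop, then $\Lambda_1(\cos\theta)=1$, and so $\gamma=0$.
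\end{proof}

By adding auxiliary unknowns, we rewrite the system in terms of $w_1,\dots,w_n$, with $n\ge2$, using only equations of the following types. Within each equation the indices are distinct.
\begin{enumerate}
\item[(A)] $w_i=w_j+w_l$;
\item[(B)] $w_i(\theta)=w_j(k\theta)$, with $k\in\{1,2,3\}$;
\item[(C)] $\sum_{\nu=1}^kw_i(\theta+2\pi\nu/k)=0$, with $k\in\{2,3\}$;
\item[(D)] $w_i=\gamma\cos\theta$.
\end{enumerate}
(For instance, $w_i=0$ is expressed by $w_j=w_l+w_i$ and $w_j=w_l$.) We regard $w=(w_1,\dots,w_n)$ as one function on $W=\Sp^1\times\{1,\dots,n\}$, and let $\cL\subset\R[W]\oplus\R$ be the space of solutions $(w,\gamma)$. We use the notation of Section \ref{sec:detect} with $r=1$, so that $\dim Y=4$.

Each equation of type (A), (B) or (C) is a \emph{covering condition}, in the following sense. There are a union $W'$ of components of $W$, a covering $\rho\colon W'\to\Sp^1$ of degree $b\le4$ that has the form $\theta\mapsto k\theta$ on each component (with $k$ depending on the component), and a subspace $V\subset\R^b$. The condition is that the values of $w$ on each fiber of $\rho$ form a vector in $V$. In every case $V$ contains a vector with no zero coordinate. We enlarge the list by vacuous covering conditions, with $V=\R^b$, for the coverings of type (B) with $k\in\{1,2\}$ and all $i\ne j$. Number all the conditions from $1$ to $d$.

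To the $j$-th condition we attach a subalgebra $B_j\subset\R[Y]$ containing $\fb$. For a covering condition, $G\in B_j$ means that the restriction of $G^\circ$ to $\Sp^2\times W'$ is pulled back from $\Sp^2\times\Sp^1$ by $\rho$, and that $\nabla G(s,\cdot)$ satisfies the condition for every $s$. For type (D), it means that $\nabla G=\cos\theta\cdot\delta G^\circ$ on the $i$-th component.

If $G$ lies in every $B_j$, then the vacuous conditions show that $G^\circ$ is the same on all components and is unchanged by $\theta\mapsto2\theta$. So $G^\circ$ depends only on $s$, and it follows that $\bigcap_jB_j=K(\cL)$. Put
\[
S=\{G\in\R[Y][\tau]:\ G|_{\tau=j}\in B_j\text{ for }j=1,\dots,d\}.
\]
Then $S\cap\R[Y]=K(\cL)$.

\subsection{Counting generators}

\begin{prop}\label{prop:fourteen}
The algebra $S$ is pinched. It is generated by $14$ elements with rational coefficients, which can be computed from the machine.
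\end{prop}

\begin{proof}
The algebra $S$ contains the ideal $J$ generated by $\fb$ and $\omega=\prod_{j=1}^d(\tau-j)$. The radical of $J$ is the vanishing ideal of $Z=\Sp^2\times W\times\{o\}\times\{1,\dots,d\}$. The image of $S$ in $\R[Z]$ is $\R[Z']$, where $Z'$ arises from $Z$ by replacing $W'$ with its quotient $\Sp^1$ in each slice that carries a covering condition. So $S$ is pinched by Lemma \ref{lem:pinched}.

The complex variety $X=\operatorname{Spec}(S\otimes\C)$ has dimension $5$. It is smooth outside $Z'_\C$, which has dimension $3$. We bound its tangent spaces at the points of $Z'_\C$ in the $j$-th slice. On components that the $j$-th condition does not involve, $X$ is smooth.

Suppose that the condition is a covering condition. The map $\rho$ is \'etale over the complexified circle, so a point of its target has $b$ preimages. At the $i$-th preimage in $Y_\C\times\C$, we use three local coordinates $v$ pulled back from $Z'_\C$, together with $\zeta_i=u_1$ and $\tau_i=\tau-j$. The completed local ring of $X$ consists of the tuples in $\prod_i\C[[v,\zeta_i,\tau_i]]$ that satisfy the conditions defining $B_j$. It is therefore $\mathcal O[[v]]$, where $\mathcal O=\C\oplus\fm\subset\prod_i\C[[\zeta_i,\tau_i]]$ and
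\[
\fm=\{(c_i\zeta_i)_i:c\in V_\C\}\ \oplus\ \prod_{i=1}^b(\zeta_i^2,\tau_i).
\]
Choose an element $\epsilon$ of the first summand with all $c_i\ne0$. Multiplying by $\epsilon$ and by the $\tau_i$, we see that $\fm^2$ contains $\prod_i(\zeta_i^3,\zeta_i\tau_i,\tau_i^2)$. This subspace has codimension $\dim V+2b$ in $\fm$. The products of $\epsilon$ with the first summand give $\dim V$ further independent elements of $\fm^2$. So $\dim\fm/\fm^2\le2b\le8$, and the tangent space of $X$ has dimension at most $11$.

For a condition of type (D), choose local coordinates $v,\zeta$ on $Y_\C$ in which $\zeta=u_1$ and $\partial_{u_1}-\cos\theta\cdot\delta$ becomes $\partial_\zeta$. The completed local ring is then $\mathcal O[[v]]$ with $\mathcal O=\C+(\zeta^2,\tau-j)$. The maximal ideal of $\mathcal O$ is generated by $\zeta^2$, $\zeta^3$, $\tau-j$ and $\zeta(\tau-j)$. So the tangent space has dimension at most $7$.

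We conclude with the usual projection argument (cf.\ \cite{Kaliman,Srinivas}). The total space of tangent vectors of $X$ has dimension at most $\max(10,\,3+11)=14$. Suppose that $X\subset\mathbb A^N$ is a closed embedding defined over $\Q$, with $N\ge15$. In the hyperplane at infinity, consider the points of the closure of $X$, the secant directions and the tangent directions. These sets have dimensions at most $4$, $10$ and $13$. So some rational point at infinity avoids their closures. Projection from this point is finite on $X$, and is injective on points and on tangent spaces. It is therefore a closed embedding into $\mathbb A^{N-1}$. Repeating this, we reach $N=14$.

For the computation, we first search for integral equations over $S$ for the coordinates of $Y\times\R$. Their coefficients generate an algebra over which $J$ is a finite module with explicit generators. The quotient $S/J$ is an extension of $\R[Z']$ by a square-zero ideal. This ideal is the kernel of an explicit map of finite $\R[Z']$-modules, so its generators can be computed. Together these elements give generators of $S$. We then run through the $14$-tuples of their rational linear combinations, and test with Gr\"obner bases whether they generate $S$.
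\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Given a machine, apply Theorem \ref{thm:lifting} to $S[t]$, to the generators from Proposition \ref{prop:fourteen}, and to $f=2-s_0$. This computes a positive polynomial $F\in\Q[x_1,\dots,x_{14}]$. By Proposition \ref{prop:detect} and Lemma \ref{lem:machine}, $F$ is stubborn if and only if the machine never stops. Homogenizing and clearing denominators gives a nonnegative integer form in $15$ variables with the same property. So an algorithm for stubbornness would solve the halting problem.
\end{proof}

\section{Questions}

We have no reason to think that the number $15$ is optimal, and we have not estimated the number of variables in Theorem \ref{thm:A}.

\begin{question}
What is the least number of variables for which stubbornness is undecidable? For which $n$ and $2d$ is the cone of non-stubborn forms semialgebraic?
\end{question}

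In \cite[Question 7.4]{Stubborn}, the authors ask for a classification of the totally real varieties that carry no stubborn quadrics. Theorem \ref{thm:A} shows that individual quadrics cannot be tested, even on a fixed Veronese variety. It does not settle the corresponding existence problem.

\begin{question}
Is it decidable whether a totally real projective variety defined over $\Q$ carries a stubborn quadric?
\end{question}

\begin{thebibliography}{BBK+26}

\bibitem[AP12]{AP} S.~A. Abramov and M.~Petkov\v sek, \emph{On polynomial solutions of linear partial differential and ($q$-)difference equations}, Computer Algebra in Scientific Computing, Lecture Notes in Comput. Sci. 7442, Springer, 2012, 1--11.

\bibitem[Adl69]{Adler} A.~Adler, \emph{Some recursively unsolvable problems in analysis}, Proc. Amer. Math. Soc. \textbf{22} (1969), 523--526.

\bibitem[BBK+26]{Stubborn} L.~Baldi, G.~Blekherman, K.~Kozhasov, D.~Plaumann, B.~Reznick, and R.~Sinn, \emph{Stubborn polynomials}, arXiv:2602.01191.

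\bibitem[BKR24]{BKR} G.~Blekherman, K.~Kozhasov, and B.~Reznick, \emph{On odd powers of nonnegative polynomials that are not sums of squares}, arXiv:2407.21779.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[DS26]{DS} S.~Debus and R.~Schabert, \emph{Hilbert's 17th problem for symmetric functions: undecidability and a counterexample}, arXiv:2611.16690.

\bibitem[DL84]{DL} J.~Denef and L.~Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984), 213--238.

\bibitem[Kal91]{Kaliman} S.~Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. \textbf{113} (1991), 325--334.

\bibitem[LPR20]{LPR} H.~Lombardi, D.~Perrucci, and M.-F. Roy, \emph{An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem}, Mem. Amer. Math. Soc. \textbf{263} (2020).

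\bibitem[Mat93]{Matiyasevich} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Min67]{Minsky} M.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[PS12]{PS} D.~Plaumann and C.~Scheiderer, \emph{The ring of bounded polynomials on a semi-algebraic set}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4663--4682.

\bibitem[Sche12]{Scheiderer} C.~Scheiderer, \emph{A Positivstellensatz for projective real varieties}, Manuscripta Math. \textbf{138} (2012), 73--88.

\bibitem[Schm91]{Schmuedgen} K.~Schm\"udgen, \emph{The $K$-moment problem for compact semi-algebraic sets}, Math. Ann. \textbf{289} (1991), 203--206.

\bibitem[Schw06]{Schweighofer} M.~Schweighofer, \emph{Global optimization of polynomials using gradient tentacles and sums of squares}, SIAM J. Optim. \textbf{17} (2006), 920--942; arXiv:math/0511617.

\bibitem[Sri91]{Srinivas} V.~Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. \textbf{289} (1991), 125--132.

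\bibitem[Ste79]{Stengle} G.~Stengle, \emph{Integral solution of Hilbert's seventeenth problem}, Math. Ann. \textbf{246} (1979), 33--39.

\end{thebibliography}

\end{document}
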